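\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{claim}{Claim}

\title{A short proof that subcubic multigraphs are $(1,2^7)$-packing edge-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1,2^7)$-packing edge-coloring of a graph is a partition of its edges into one matching and seven induced matchings. Settling a conjecture of Hocquard, Lajou, and Lu\v zar, it was shown by Liu, Santana, and Short that every subcubic multigraph has such a coloring, and that the matching can be chosen to cover only vertices of degree three. Their proof is a long case analysis with two computer-assisted steps. We give a short proof of the full theorem which uses no computer. Its only outside ingredients are Hall's theorem and the fact that each edge of a bridgeless cubic graph lies in a perfect matching.
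\end{abstract}

\section{Introduction}

Let $S=(s_1,\dots,s_k)$ be a non-decreasing sequence of positive integers. An \emph{$S$-packing edge-coloring} of a graph assigns one of $k$ colors to each edge so that distinct edges of the $i$th color are at distance more than $s_i$ in the line graph. These colorings were introduced by Gastineau and Togni~\cite{GT}. We call the $i$th color an \emph{$s_i$-color}, and we write repeated terms of $S$ with exponents. The edges of a 1-color form a matching and those of a 2-color form an induced matching, so $(1^j,2^\ell)$-packing edge-colorings lie between proper and strong edge-colorings.

Andersen~\cite{A} and, independently, Hor\'ak, Qing, and Trotter~\cite{HQT} proved that ten 2-colors suffice for every subcubic graph. Gastineau and Togni asked whether three of them can be traded for a single 1-color. Hocquard, Lajou, and Lu\v zar~\cite{HLL} conjectured that they can. They obtained a $(1,2^8)$-packing edge-coloring of every subcubic graph, and a $(1,2^7)$-packing edge-coloring of every 3-edge-colorable one. The conjecture was then proved in the following stronger form, where a \emph{$k$-vertex} is a vertex of degree $k$.

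\begin{thm}[Liu, Santana, and Short~\cite{LSS}]\label{main}
Every subcubic multigraph has a $(1,2^7)$-packing edge-coloring in which each edge of the 1-color joins two 3-vertices.
\end{thm}

As noted in~\cite{HLL,LSS}, seven 2-colors are needed for $K_{3,3}$ with one edge subdivided: its ten edges are pairwise at distance at most two, and a matching contains at most three of them.

The proof in~\cite{LSS} is the only earlier one that we know. It shows that a minimal counterexample is cubic with girth at least seven, and then treats ten configurations of edge cuts; two of its lemmas are verified by computer. In this paper we give a short proof of Theorem~\ref{main}. The savings come from three steps. First, all vertices of degree less than three are excluded by one argument, which needs no information about cuts or short cycles. Second, a 2-factor lets us exclude all nontrivial edge cuts of size three. Third, the final greedy coloring starts from only two precolored edges, the end edges of an induced path on five vertices. Girth five is enough for this, and deleting the path cannot disconnect the graph, so no cuts remain to be analyzed.

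Several ideas are taken from earlier work. The condition on 3-vertices, and its use to give the 1-color to the edges leaving a deleted subgraph, come from~\cite{HLL}; this is applied to paths in~\cite{LSS}. Both papers permute colors across small cuts, and our treatment of parallel edges and of 4-cycles follows theirs. Repeating a color near a root and then coloring greedily towards it is the idea of Lov\'asz's proof of Brooks' theorem~\cite{L}. It is used for strong edge-colorings in~\cite{A}, and together with a perfect matching in~\cite{LSS} and, for maximum degree four, in~\cite{ALX}. Lemma~\ref{local} ends with the usual proof that $K_4-e$ is degree-choosable~\cite{ERT}, and most of Lemma~\ref{path} reproves a special case of a theorem of DeVos, Mkrtchyan, and Petrosyan~\cite{DMP}.

Section~\ref{sec:lemmas} determines the degrees, the small cuts, and a girth bound for a minimal counterexample. Section~\ref{sec:final} colors it, and Section~\ref{sec:further} discusses open problems.

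\section{Main lemmas}\label{sec:lemmas}

We use two classical results. Hall's theorem~\cite{H} states that finitely many finite sets have distinct representatives if and only if, for every $j$, any $j$ of them have at least $j$ elements in their union. Sch\"onberger's form of Petersen's theorem~\cite{S} states that every edge of a bridgeless cubic graph lies in a perfect matching. Taking complements, any two adjacent edges of such a graph lie in a common 2-factor. We regard a 2-factor as a set of edges.

As in~\cite{LSS}, the 1-color is $1$, the 2-colors are $2_1,\dots,2_7$, and a coloring as in Theorem~\ref{main} is called \emph{good}. Two distinct edges \emph{see} each other if their distance is at most two. In a partial coloring, a 2-color is \emph{available} for an edge $e$ if no edge that sees $e$ has this color, and $U(v)$ is the set of 2-colors on the edges at a vertex $v$. We write $N[K]$ for the set of vertices that are in $K$ or have a neighbor in $K$.

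From now on, $G$ is a counterexample to Theorem~\ref{main} minimizing $|V(G)|+|E(G)|$. Thus $G$ is connected and has an edge. A set of edges is \emph{colorable} if it can be colored with $2_1,\dots,2_7$ so that edges which see each other in $G$ get different colors. Note that two edges of an induced subgraph see each other in that subgraph if and only if they do so in $G$.

\begin{lemma}\label{simple}
$G$ has neither loops nor parallel edges.
\end{lemma}

\begin{proof}
Let $e$ be a loop or one of several parallel edges. Deleting $e$ does not change which other edges see each other. Take a good coloring of $G-e$. If $e$ joins two distinct 3-vertices, then they are 2-vertices of $G-e$, so we may color $e$ with $1$. Otherwise $e$ sees at most four edges, and a 2-color is available for it.
\end{proof}

The \emph{flanks} of an edge $uv$ are the vertices of $(N(u)\cup N(v))\setminus\{u,v\}$. There are at most four, and an edge sees $uv$ if and only if it is incident with one of them.

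Let $Y$ be an inclusion-minimal set of edges that is not colorable, and let $d(v)$ be the number of edges of $Y$ at $v$. For each $e\in Y$, a coloring of $Y\setminus\{e\}$ exists and does not extend to $e$, so
\begin{equation}\label{seven}
7\ \le\ |\{f\in Y: f\text{ sees }e\}|\ \le \sum_{w\text{ a flank of }e}d(w).
\end{equation}
Call $e\in Y$ \emph{tight} if it sees exactly seven edges of $Y$. A vertex $v$ is \emph{empty} if $d(v)=0$, \emph{full} if $d(v)=3$, and \emph{exposed} if it has at most two nonempty neighbors.

\begin{lemma}\label{local}
Let $Y$ be as above, and suppose that no two full vertices are adjacent.
\begin{enumerate}
\item[(a)] If $uv\in Y$ and $u$ is exposed, then $v$ or a neighbor of $v$ is full.
\item[(b)] A full vertex has at most one exposed neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $v$ has no full neighbor. The flanks of $uv$ adjacent to $v$ contribute at most $4$ to the sum in~\eqref{seven}, and $u$ has at most one nonempty neighbor $u^+$ besides $v$. Hence $u^+$ exists and is full, and equality holds throughout~\eqref{seven}. That is, $uv$ is tight and no edge of $Y$ joins two flanks of $uv$. Since $u^+$ is full, $uu^+\in Y$ and $u^+$ has no full neighbor. The same argument therefore applies to $uu^+$, and shows that $v$ is full and $uu^+$ is tight.

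(b) Suppose that a full vertex $v$ has two exposed neighbors $u$ and $w$. The proof of (a) applies to both $uv$ and $wv$. It gives full vertices $u^+$ and $w^+$ such that $uu^+$, $uv$, $wv$, and $ww^+$ are tight. The edge $ww^+$ does not join two flanks of $uv$, so $u^+\ne w^+$. Being full, $u^+$ and $w^+$ are nonadjacent and differ from $u$ and $w$. Moreover, the only nonempty neighbors of $u$ are $v$ and $u^+$, and those of $w$ are $v$ and $w^+$. It follows that $uu^+$ does not see $ww^+$.

Color all of $Y$ except these four tight edges. At least three colors are available for each of $uv$ and $wv$, and at least two for each of $uu^+$ and $ww^+$. Fix a set $A$ of three colors available for $uv$. Either $uu^+$ and $ww^+$ have a common available color, or one of them has an available color outside $A$. So we can color these two edges using at most one color of $A$. We can then color $wv$, and finally $uv$, contrary to the choice of $Y$.
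\end{proof}

\begin{lemma}\label{cubic}
$G$ is cubic.
\end{lemma}

\begin{proof}
Suppose that $x_0$ has degree at most two, and let $x_1$ be a neighbor of $x_0$. We grow a path together with a matching $M$, which is initially empty. A vertex is \emph{free} if it is a 3-vertex not covered by the current $M$. For $i=1,2,\dots$, do the following.
\begin{enumerate}
\item If $x_i$ is free and has a free neighbor, choose such a neighbor $y_i$ and add $x_iy_i$ to $M$. When $y_{i-1}$ is defined, choose $y_i$ adjacent to $y_{i-1}$ if possible.
\item If $x_i$ now has a free neighbor, call it $x_{i+1}$ and continue. Otherwise stop, and put $k=i$.
\end{enumerate}
A vertex is not free when we leave it, so the $x_i$ are distinct and the process stops. For $1\le i<k$, the neighbors of $x_i$ are $x_{i-1}$, $x_{i+1}$, and $y_i$, except that there is no $y_1$ if $x_1$ is a 2-vertex. With $K=\{x_1,\dots,x_k\}$, we therefore have:
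\begin{enumerate}
\item[(P1)] no vertex of $N[K]\setminus\{x_k\}$ is free;
\item[(P2)] each neighbor of $x_k$ other than $x_{k-1}$ has degree at most two or is one of the $y_j$.
\end{enumerate}

Take a good coloring of $G-K$. Its edges of color $1$ have no end in $N[K]$, so we may add them to $M$. Then keep adding edges between free vertices until no two free vertices are adjacent. Now $M$ is a matching that covers only 3-vertices, so $E(G)\setminus M$ is not colorable. Let $Y$ be a minimal subset of it that is not colorable. The edges of $G-K$ outside $M$ are colorable, so some vertex of $K$ is nonempty. Full vertices are free. Hence Lemma~\ref{local} applies, and by (P1) the only vertex of $N[K]$ that can be full is $x_k$.

\begin{claim}
Let $k\ge2$ and $1\le m\le k$. If no vertex of $N[\{x_1,\dots,x_m\}]$ is full, then $x_0,\dots,x_{m-1}$ are empty.
\end{claim}

Indeed, $x_0$ is exposed, so $x_0x_1\notin Y$ by Lemma~\ref{local}(a), and thus $d(x_1)\le1$. Suppose that $x_0$ has a second neighbor $t$. If $t$ had two full neighbors, then it would be a 3-vertex with no neighbor covered by $M$, and hence a free vertex with a free neighbor. So $t$ has at most one full neighbor, the edge $tx_0$ sees at most $1+3+2=6$ edges of $Y$, and $tx_0\notin Y$. Thus $x_0$ is empty. If $1\le i<m$ and $x_{i-1}$ is empty, then $x_i$ is exposed, so $x_ix_{i+1}\notin Y$ by Lemma~\ref{local}(a), and $x_i$ is empty too. This proves the claim.

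\medskip
\textbf{Case 1:} $x_k$ is not full. Then no vertex of $N[K]$ is full. By the claim (or trivially, if $k=1$), all vertices of $K\setminus\{x_k\}$ are empty, so $Y$ contains an edge $zx_k$. By (P2), either $z$ has degree at most two, or $z=y_j$ with $j<k$ and $z$ has the empty neighbor $x_j$. So $z$ is exposed, contrary to Lemma~\ref{local}(a).

\medskip
\textbf{Case 2:} $x_k$ is full. Let $z$ and $z'$ be its neighbors other than $x_{k-1}$. By Lemma~\ref{local}(b), we may assume that $z$ is not exposed. If $k\ge3$, then the claim with $m=k-2$ shows that $x_0,\dots,x_{k-3}$ are empty. As there is no $y_k$, (P2) leaves only $z=y_{k-1}$ with $k\ge2$, or $z=y_{k-2}$ with $k\ge3$. Consider the edge $x_{k-1}x_k\in Y$. Its flanks are $z$, $z'$, $y_{k-1}$, and $x_{k-2}$, and none of them is full. By~\eqref{seven} they are distinct, so $z=y_{k-2}$.

When $y_{k-1}$ was chosen, $x_k$ was a candidate adjacent to $y_{k-2}$. Hence $y_{k-1}$ is adjacent to $y_{k-2}$, and these two vertices together meet only three edges outside $M$. Also $d(z')\le2$, and $d(x_{k-2})\le1$ because $x_{k-3}$ is empty. So $x_{k-1}x_k$ sees at most six edges of $Y$, contrary to~\eqref{seven}.
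\end{proof}

Since $G$ is cubic, the complement of a 2-factor may be given the color $1$. Therefore \emph{no 2-factor of $G$ is colorable}. On the other hand, an edge of a 2-factor $F$ sees at most eight edges of $F$, two at each flank. So it has an available color as long as both edges of $F$ at one of its flanks are uncolored. The next lemma arranges this.

\begin{lemma}\label{order}
Let $F$ be a 2-factor of $G$, let $H$ be a connected induced subgraph of $G$, and let $r\in V(H)$. The edges of $F$ that meet $V(H)$ but not $r$ can be ordered so that each has a flank in $V(H)$ which meets no earlier edge. In particular, taking $H=G$, the edges of $F$ not incident with $r$ form a colorable set.
\end{lemma}

\begin{proof}
The \emph{level} of an edge meeting $V(H)$ is the least distance in $H$ from $r$ to one of its ends in $V(H)$. Order the edges by non-increasing level. If $e$ has level $j\ge1$, then an end of $e$ has a neighbor $p\in V(H)$ at distance $j-1$ from $r$. All edges at $p$ have level less than $j$, so $p$ is the required flank.
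\end{proof}

An edge cut is \emph{nontrivial} if each of its sides has at least two vertices. As $G$ is cubic, any cut of size one or two is nontrivial.

\begin{lemma}\label{cuts}
Every nontrivial edge cut of $G$ has at least four edges.
\end{lemma}

\begin{proof}
Let $\{x_1z_1,\dots,x_tz_t\}$ be a smallest nontrivial cut, with sides $X$ and $Z$, where $x_i\in X$ and $z_i\in Z$. Suppose that $t\le3$. The cut is a matching, since moving a vertex incident with two cut edges to the other side would give a smaller cut. We color the two sides separately. Let $A_i$ be the set of 2-colors on the edges of $G[X]$ at $x_i$, and $B_i$ the set of 2-colors on the edges of $G[Z]$ at $z_i$. An edge of $G[X]$ sees an edge of $G[Z]$ only if both meet the same cut edge, so our aim is to have $A_i\cap B_i=\emptyset$ for all $i$.

If $t\le2$, take good colorings of $G[X]$ and $G[Z]$. The ends of the cut edges are 2-vertices in these graphs, so we may color the cut edges with $1$. Let $T$ be the set of all seven 2-colors.

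If $t=3$, then $G$ is bridgeless, so some 2-factor $F$ contains $x_1z_1$. It contains an even number of cut edges, say exactly $x_1z_1$ and $x_2z_2$. Color the edges outside $F$ with $1$. By Lemma~\ref{order} with $r\in Z$, we can color the edges of $F$ in $G[X]$. A cut edge has only two flanks in $X$, so it sees at most four of these edges. Hence we can extend this coloring first to $x_2z_2$, avoiding in addition the two colors of $U(x_3)$, and then to $x_1z_1$, avoiding in addition the two colors of $U(x_2)$. Independently and in the same way, color the edges of $F$ in $G[Z]$, then $x_1z_1$ avoiding $U(z_3)$, and then $x_2z_2$ avoiding $U(z_1)$. In each of the two colorings, $x_1z_1$ and $x_2z_2$ have different colors, which we rename $2_1$ and $2_2$. Then
\[
2_1\notin A_1\cup A_2\cup B_3\qquad\text{and}\qquad 2_2\notin B_1\cup B_2\cup A_3,
\]
so neither color lies in any $A_i\cap B_i$. Let $T=\{2_3,\dots,2_7\}$.

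In both cases, call a pair $(\alpha,\beta)\in T\times T$ \emph{forbidden} if it lies in some $A_i\times B_i$. It suffices to find a permutation $\pi$ of $T$ such that no pair $(\pi(\beta),\beta)$ is forbidden, since applying $\pi$ on $G[Z]$ then gives a good coloring of $G$. If there is no such $\pi$, Hall's theorem gives $A,B\subseteq T$ with $|A|+|B|>|T|$ such that all pairs in $A\times B$ are forbidden. Here $|A|\le\sum_i|A_i|\le4$, and likewise $|B|\le4$. For $t\le2$ this forces $|A||B|=16$, while at most $4+4$ pairs are forbidden. For $t=3$ it forces $|A||B|\ge8$, while at most $1+1+4$ pairs are forbidden. So $\pi$ exists, a contradiction.
\end{proof}

\begin{lemma}\label{girth}
$G$ has girth at least five.
\end{lemma}

\begin{proof}
Being bridgeless, $G$ has a 2-factor. It is not colorable, so $|V(G)|\ge8$. At most three edges leave the vertex set of a triangle or of a $K_{2,3}$, so $G$ contains neither, by Lemma~\ref{cuts}. Suppose that $C=x_1x_2x_3x_4x_1$ is a 4-cycle. Then each $x_i$ has a neighbor $y_i$ outside $C$, and the $y_i$ are distinct.

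Let $G'$ be $G-V(C)$, with the edge $y_1y_3$ added if it is not already present, and take a good coloring of $G'$. Color $x_2y_2$ and $x_4y_4$ with $1$, which is allowed as $y_2$ and $y_4$ are 2-vertices of $G'$. If $y_1y_3\in E(G)$, do the same with $x_1y_1$ and $x_3y_3$. Otherwise give both of these edges the color of $y_1y_3$. This is allowed because they do not see each other, and each edge of $G-V(C)$ that meets or sees one of them does the same to $y_1y_3$ in $G'$.

Now $|U(y_2)|,|U(y_4)|\le2$ and $|U(y_1)|,|U(y_3)|\le3$. Also $|U(y_1)\cap U(y_3)|\le1$, since $y_1$ and $y_3$ are adjacent in $G'$. The 2-colors unavailable for an edge $x_ix_j$ of $C$ are exactly those in $U(y_i)\cup U(y_j)$. So at least two colors are available for each edge of $C$. The two edges of $C$ at $x_2$ together have at least $7-2-1=4$ available colors, and so do the two at $x_4$. Any three edges of $C$ include one of these pairs. By Hall's theorem, the edges of $C$ can be given distinct available colors, which completes a good coloring of $G$.
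\end{proof}

\section{Final Proof Using an Induced Path}\label{sec:final}

We first choose the 2-factor to be colored.

\begin{lemma}\label{path}
Some 2-factor of $G$ contains a path on five vertices that is induced in $G$.
\end{lemma}

\begin{proof}
Suppose first that some 2-factor has a cycle $v_1v_2\dots v_nv_1$ with $n\ge6$. By Lemma~\ref{girth}, the only possible chord of $v_1\dots v_5$ is $v_1v_5$, and the only possible chord of $v_2\dots v_6$ is $v_2v_6$. Together these chords would create the 4-cycle $v_1v_2v_6v_5v_1$, so one of the two paths is induced.

We may thus assume that every 2-factor consists of 5-cycles. By Sch\"onberger's theorem, any two adjacent edges then lie on a 5-cycle. Fix a 2-factor $F$ and one of its cycles $C=x_1\dots x_5x_1$, with indices modulo $5$. As $C$ has no chord, the third neighbor $y_i$ of $x_i$ lies on another cycle $D_i$ of $F$. The edges outside $F$ form a matching, so a 5-cycle through $y_ix_ix_{i+1}$ consists of two such edges, a path in $C$, and a path in $D_i$, where each path has one or two edges. Hence $D_i$ contains $y_{i+1}$ or $y_{i+2}$. Symmetrically, it contains $y_{i-1}$ or $y_{i-2}$. So each $D_i$ contains at least three of $y_1,\dots,y_5$, and all the $D_i$ are the same cycle $D$. Since $G$ is connected, $F$ consists of $C$ and $D$.

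As $y_i$ and $y_{i+1}$ are nonadjacent, each edge $x_ix_{i+1}$ of $C$ sees all but exactly one edge of $D$, and the same holds with $C$ and $D$ exchanged. So $F$ splits into five pairs of edges that do not see each other. Then $F$ is colorable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be a 2-factor containing an induced path $P=v_1v_2v_3v_4v_5$. We show that $F$ is colorable, which is the final contradiction.

No component of $G-V(P)$ is a single vertex, since a vertex with three neighbors on $P$ would lie on a cycle of length at most four. By Lemma~\ref{cuts}, each component therefore sends at least four edges to $P$. Only seven edges leave $V(P)$, so $G-V(P)$ is connected. Hence $H=G-\{v_1,v_2,v_4,v_5\}$ is connected as well.

Put $a=v_2v_3$ and $b=v_3v_4$. The edges $v_1v_2$ and $v_4v_5$ do not see each other, and we color both with $2_1$. Each of them sees both $a$ and $b$, and neither meets $V(H)$. The edges of $F\setminus E(P)$ are exactly the edges of $F$ that meet $V(H)$ but not $v_3$. Color them greedily, in the order given by Lemma~\ref{order} with $r=v_3$. This is possible because each edge, when its turn comes, has a flank $p\in V(H)$ at which both edges of $F$ are uncolored. We take extra care at one step.

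Call an edge of $F\setminus E(P)$ \emph{private} if it sees exactly one of $a$ and $b$. To find a private edge, let $y$ be the neighbor of $v_2$ outside $P$. Both edges of $F$ at $y$ see $a$, and $y$ is not a flank of $b$, by Lemma~\ref{girth}. If both edges saw $b$, then all three neighbors of $y$ would be flanks of $b$. Two of them would be adjacent to the same end of $b$, giving a 4-cycle. So a private edge exists.

Let $g$ be the last private edge in the order. Its flank $p$ is not $v_3$, since otherwise $g$ would see both $a$ and $b$. So, when its turn comes, $g$ sees three uncolored edges of $F$: the two at $p$, and one of $a$ and $b$. Hence at least two colors are available for $g$. Choose one for which
\begin{enumerate}
\item[$(*)$] the multiset of colors on the private edges that see $a$ differs from the multiset of colors on the private edges that see $b$.
\end{enumerate}
This is possible because at most one color for $g$ makes the two multisets equal.

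When the greedy coloring ends, $a$ and $b$ are the only uncolored edges of $F$. Each sees at most seven colored edges of $F$, two of which have color $2_1$, so each has an available color. We can color both unless they have the same single available color. In that case, each of them sees $2_1$ exactly twice, the available color not at all, and each of the other five colors exactly once. Discarding the edges that see both $a$ and $b$, we contradict $(*)$. Thus $F$ is colorable.
\end{proof}

\section{Further Research}\label{sec:further}

The 2-factor in our proof cannot be prescribed in an arbitrary cubic graph. In the Wagner graph, which is an 8-cycle with its four long diagonals, the eight edges of the cycle pairwise see each other. It would be interesting to determine all connected cubic graphs with a 2-factor that cannot be partitioned into seven induced matchings.

One may also ask whether similar arguments apply to the following conjectures.

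\begin{conjecture}[Hocquard, Lajou, and Lu\v zar~\cite{HLL}]\label{c1}
One 1-color and six 2-colors suffice for every 3-edge-colorable subcubic graph.
\end{conjecture}

\begin{conjecture}[Gastineau and Togni~\cite{GT}]\label{c2}
Two 1-colors and four 2-colors suffice for every subcubic graph, and two 1-colors and three 2-colors suffice if the graph is 3-edge-colorable.
\end{conjecture}

Liu and Yu~\cite{LY} proved the first part of Conjecture~\ref{c2} for connected graphs with more than $70$ vertices. For Conjecture~\ref{c1} a new idea seems necessary, since the greedy coloring given by Lemma~\ref{order} may already use seven 2-colors.

\end{document}
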